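\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ten}{\operatorname{Ten}}
\newcommand{\rmod}[1]{\mathbf{mod}\text{-}#1}

\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
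\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Abelian envelopes as categories of images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flake, Laugwitz and Posur showed that monoidal adjunctions give rise to abelian
envelopes of pseudo-diagrammatic categories. We give a short and elementary proof
of their theorem, in which the envelope consists of images of morphisms, formed in
the target of the given monoidal functor. For the existence of the envelope, the
proof needs neither projective objects nor a braiding, even if the adjoint is only
defined on ind-completions.
\end{abstract}

\maketitle

\section{Introduction}

A rigid monoidal category defined by diagrams is easy to compute in, but its
morphisms often have no kernels or cokernels. An abelian envelope supplies them in
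a universal way. Such an envelope need not exist. When it does, the main task is to
produce an abelian category that carries an exact tensor product and has duals.

General constructions were given in \cite{BEO, Cou21, CEOP}. They start from
splitting objects, that is, objects which split morphisms when tensored with them.
Building on these, Flake, Laugwitz and Posur \cite{FLP} obtained a criterion in
terms of adjoint functors. It applies to the categories they call
pseudo-diagrammatic, whose hom-spaces have bases compatible with the tensor
product. We give a new proof of their main theorem, in the following form.

\begin{introtheorem}[Theorem~\ref{thm:main}] \label{thm:A}
Let $\cC$ be a $\oplus$-pseudo-diagrammatic pseudo-tensor category, and let
$F\colon\cC\to\cD$ be a linear monoidal functor to a tensor category.
\begin{enumerate}
\item[(a)] If $F$ or $\Ind(F)$ has a left or a right adjoint, then $\cC$ has an
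abelian envelope with the quotient property.
\item[(b)] If $F$ has a left or a right adjoint and $\cD$ has enough projectives,
then the envelope has enough projectives. It is equivalent to the category
$\rmod\cS$ of finitely presented functors on the category $\cS$ of global splitting
objects of $\cC$.
\end{enumerate}
\end{introtheorem}

This covers \cite[Theorem~B]{FLP}, including the more detailed existence statements
in \cite[Theorem~5.11, Corollary~6.2]{FLP}. Part (a) is stronger than its
counterpart there, which requires enough projectives in $\cD$ and, in the case of
$\Ind(F)$, a braiding on $\cC$.

In \cite{FLP}, a splitting object is carried from $\cD$ to $\cC$ by the adjoint,
and the existence theorem \cite[Theorem~3.2.1]{CEOP} is invoked. A second
construction, refining that of \cite{BEO}, provides the projectives: $\rmod\cS$ is
shown to be abelian and is given a tensor product, which is then proved to be exact
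and rigid. The later papers \cite{FHH, FM} rely on these results.

Our starting point is that $\cD$ already has kernels, duals and an exact tensor
product, so that none of these has to be constructed. We use the adjoint to see
that $F$ is \emph{prexact}: for each morphism $f$ of $\cC$, the kernel of $Ff$ is
the image of $Fg$ for some $g$ with $fg=0$. We use the bases to verify the exactness
condition (Ex) of \cite{CEOP}. These two properties allow us to write the envelope
down.

\begin{introtheorem}[Theorem~\ref{thm:envelope}] \label{thm:B}
Let $\cC$ be a pseudo-tensor category satisfying \textup{(Ex)}, and let
$F\colon\cC\to\cD$ be a prexact linear monoidal functor to a tensor category. Then
the following category is an abelian envelope of $\cC$ with the quotient property.
Its objects are the image factorizations
\[
FX \overset{p}{\twoheadrightarrow} M \overset{i}{\hookrightarrow} FY
\]
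in $\cD$ of morphisms coming from $\cC$. Its morphisms $(p,M,i)\to(p',M',i')$ are
those $a\in\cD(M,M')$ for which $i'ap$ comes from $\cC$.
\end{introtheorem}

With this definition, the full embedding of $\cC$, the tensor product and the duals
are immediate, and kernels come from prexactness. What is not obvious is that
morphisms can be composed and that isomorphisms are detected in $\cD$. Both follow
from one short statement, Lemma~\ref{lem:three}. We also prove the universal
property directly, so no existence or recognition theorem for envelopes is used.

Several ingredients are due to others. Prexact functors were introduced by
Coulembier \cite[Section~2]{Cou-hk}. The hypotheses of Theorem~\ref{thm:B} are close
to those in the sheaf-theoretic treatments \cite{Cou-hk, Cou23, CEOP}; our
contribution is the construction and its proof rather than the criterion.
Proposition~\ref{prop:ex} is from \cite[Section~3.1]{FLP}, and we include a
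condensed form of the argument given there. Building an abelian category out of
images goes back to Freyd \cite{Fre}, and presentations of objects as images are
used for abelian envelopes by Entova-Aizenbud, Hinich and Serganova \cite{EHS}. The
universal property in Section~\ref{sec:universal} is an instance of
\cite[Theorem~2.2.1]{CEOP}, which descends from \cite[Theorem~9.2.2]{EHS} and
\cite{Cou23}. Finally, Lemma~\ref{lem:transfer} is a variant of the homotopy
criterion for exactness in \cite[Section~2.4]{CEOP}.

The applications to interpolation categories in \cite[Section~7]{FLP} use only the
existence statements covered by Theorem~\ref{thm:A}. We bypass, and do not reprove,
the intrinsic criterion \cite[Theorem~6.1]{FLP}, in which no functor $F$ is given.
Nor do we treat the variant for families of functors in \cite[Theorem~5.13]{FLP}.

\tableofcontents

\section{Background}

Throughout, $\kk$ is a field, and monoidal functors are strong and $\kk$-linear. As
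in \cite{FLP}, we suppress associativity and unit constraints. We also suppress the
structure isomorphisms of monoidal functors, except where we construct one.

\subsection{Pseudo-tensor categories}

A \emph{pseudo-tensor category} is an essentially small, $\kk$-linear, additive,
idempotent complete, rigid monoidal category with $\End(\one)=\kk$. An abelian one
is called a \emph{tensor category}. No braiding or finiteness is assumed.

The left dual $X^*$ comes with $\ev_X\colon X^*\ot X\to\one$ and
$\coev_X\colon\one\to X\ot X^*$, and ${}^*X$ is the right dual. The two dualities
are mutually quasi-inverse anti-equivalences and commute with monoidal functors. We
have bijections
\[
\Hom(X,Y)\to\Hom(\one,Y\ot X^*),\qquad f\mapsto f^\sharp:=(f\ot X^*)\coev_X,
\]
which commute with monoidal functors and satisfy
$(gfh)^\sharp=(g\ot h^*)f^\sharp$.

In a tensor category, tensoring with an object has exact adjoints on both sides, so
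it is exact and preserves projectives. Moreover, $\one$ is simple
(see \cite[Section~1.1]{CEOP}), so every non-zero morphism to $\one$ is an
epimorphism. An exact monoidal functor between tensor categories is faithful, since
it preserves the monomorphism $\coev_M$ for each $M\neq0$.

Objects of the ind-completion $\Ind(\cC)$ are filtered colimits of objects of
$\cC$. The functors $\Hom(X,-)$, for $X\in\cC$, preserve filtered colimits, and so
does the extension $\Ind(F)$ of any functor $F$ on $\cC$.

\subsection{Abelian envelopes}

We write $\Ten^{\mathrm{exact}}$ and $\Ten^{\mathrm{faith}}$ for the categories of
exact and of faithful monoidal functors, with monoidal natural transformations as
morphisms.

\begin{definition}[{\cite[Definition~2.1.1]{CEOP}}]
An \emph{abelian envelope} of a pseudo-tensor category $\cC$ is a fully faithful
monoidal functor $\cC\to\cA$ to a tensor category such that restriction
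\[
\Ten^{\mathrm{exact}}(\cA,\cT)\to\Ten^{\mathrm{faith}}(\cC,\cT)
\]
is an equivalence for every tensor category $\cT$. It has the \emph{quotient
property} if each object of $\cA$ is a quotient of an object of $\cC$.
\end{definition}

A morphism $f$ is \emph{split} if $fgf=f$ for some $g$. We call $S\in\cC$ a
\emph{global splitting object} if $S\ot f$ and $f\ot S$ are split for all morphisms
$f$ of $\cC$.

\section{Pseudo-diagrammatic categories}

\begin{definition}[{\cite[Definitions~3.1 and~3.6]{FLP}}] \label{def:diag}
A $\kk$-linear monoidal category is \emph{pseudo-diagrammatic} if its hom-spaces
$\Hom(X,Y)$ have bases $B_{X,Y}$ with two properties:
\begin{enumerate}
\item[(a)] $(b,b')\mapsto b\ot b'$ maps $B_{X,Y}\times B_{X',Y'}$ injectively into
$B_{X\ot X',Y\ot Y'}$;
\item[(b)] if $b,b'$ are basis elements and $b\ot b'$ factors through $\one$, then
so do $b$ and $b'$.
\end{enumerate}
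A pseudo-tensor category $\cC$ is \emph{$\oplus$-pseudo-diagrammatic} if it has a
pseudo-diagrammatic full monoidal subcategory $\cC_0$, possibly $\cC$ itself, such
that each object of $\cC$ is a summand of a finite direct sum of objects of $\cC_0$.
\end{definition}

We need only one consequence of this definition, the condition
$\mathcal U=\mathcal U^{\mathrm{ex}}$ of \cite[Section~2.3]{CEOP}. It reads as
follows.
\begin{itemize}
\item[(Ex)] If $u\colon U\to\one$ is non-zero and $f\colon U\to V$ satisfies
$f\ot u=u\ot f$, then $f=vu$ for a unique $v\colon\one\to V$.
\end{itemize}

\begin{proposition}[{\cite[Proposition~3.10]{FLP}}] \label{prop:ex}
Every $\oplus$-pseudo-diagrammatic pseudo-tensor category $\cC$ satisfies
\textup{(Ex)}.
\end{proposition}

\begin{proof}
Let $N(X,Y)$ be the span of the morphisms $vw=v\ot w=w\ot v$ with
$w\colon X\to\one$ and $v\colon\one\to Y$. These spaces form an ideal $N$ under
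composition. We claim:
\begin{enumerate}
\item[(i)] the map $\cC(X,Y)\ot_\kk\cC(X',Y')\to\cC(X\ot X',Y\ot Y')$ is injective;
\item[(ii)] if $f\ot g\in N$ and $g\neq0$, then $f\in N$.
\end{enumerate}
Suppose first that all objects lie in $\cC_0$. Then (i) holds by (a). Also by (a),
$N(X\ot X',Y\ot Y')$ is spanned by basis elements that factor through $\one$, and if
$b$ occurs in $f$ and $b'$ occurs in $g$, then $b\ot b'$ occurs in $f\ot g$. So (ii)
follows from (b). In general, (i) passes to direct sums and summands. For (ii),
write the objects as summands of sums of objects of $\cC_0$, and apply the case just
proved to each matrix entry of $f$ and one non-zero matrix entry of $g$.

Now let $u$ and $f$ be as in (Ex). Applying $h\mapsto(h\ot U^*)(U\ot\coev_U)$ to
$f\ot u=u\ot f$ gives $f\ot u^\sharp=f^\sharp u\in N$. By (ii), we can write
$f=\sum_j v_jw_j$ with $w_j\colon U\to\one$ and $v_j\colon\one\to V$. By (i), the
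equation $f\ot u=u\ot f$ then says that
\[
\sum_j v_j\ot_\kk w_j\ot_\kk u=\sum_j v_j\ot_\kk u\ot_\kk w_j .
\]
Apply a linear form $\lambda$ with $\lambda(u)=1$ to the last factor. This gives
$f=vu$ for $v=\sum_j\lambda(w_j)v_j$, and $v$ is unique by (i).
\end{proof}

\section{Monoidal adjunctions and prexact functors}

In this section, $F\colon\cC\to\cD$ is a monoidal functor from a pseudo-tensor
category to a tensor category.

\subsection{Adjunctions give prexact functors}

\begin{definition}[{see \cite[Section~2.3]{Cou-hk}}]
The functor $F$ is \emph{prexact} if for each $f\colon X\to Y$ in $\cC$ there is a
morphism $g\colon W\to X$ in $\cC$ with $fg=0$ and $\im Fg=\ker Ff$.
\end{definition}

\begin{lemma} \label{lem:adjoint}
If $F$ has a right adjoint, or $\Ind(F)$ has a left adjoint, then $F$ has a left
adjoint. If $F$ has a left adjoint, or $\Ind(F)$ has a right adjoint, then $F$ is
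prexact.
\end{lemma}

\begin{proof}
If $R$ is right adjoint to $F$, then $M\mapsto{}^*R(M^*)$ is left adjoint to $F$,
because
\[
\cD(M,FX)\cong\cD(F(X^*),M^*)\cong\cC(X^*,R(M^*))\cong\cC({}^*R(M^*),X).
\]
If $L$ is left adjoint to $\Ind(F)$ and $M\in\cD$, then
$\Hom(LM,-)\cong\Hom(M,\Ind(F)(-))$ preserves filtered colimits. So $LM$ is a
summand of an object of $\cC$, and $L$ restricts to a left adjoint of $F$.

Now let $f\colon X\to Y$ be a morphism of $\cC$. If $L$ is left adjoint to $F$, let
$g\colon LK\to X$ be the mate of the kernel $k\colon K\to FX$ of $Ff$. Then $fg=0$,
and $k$ factors through $Fg$, as required.

If $R$ is right adjoint to $\Ind(F)$, let $c\colon FY\to M$ be the cokernel of $Ff$.
Its mate $Y\to RM$ is zero on $f$. As $RM$ is a filtered colimit of objects of
$\cC$, the mate factors through some $h\colon Y\to Z$ in $\cC$ with $hf=0$. Then $c$
factors through $Fh$, so $\ker Fh=\im Ff$. Applying this to ${}^*f$ in place of $f$
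and taking $g=h^*$ shows that $F$ is prexact.
\end{proof}

\subsection{Properties of prexact functors}

\begin{lemma} \label{lem:lift}
Let $F$ be prexact, and let $x\colon X\to Z$ and $y\colon Y\to Z$ be morphisms of
$\cC$ with $\im Fx\subset\im Fy$. Then $xs=yt$ for some morphisms $s,t$ of $\cC$
such that $Fs$ is an epimorphism.
\end{lemma}

\begin{proof}
Prexactness, applied to $(x,-y)\colon X\oplus Y\to Z$, gives
$(s,t)\colon W\to X\oplus Y$ with $xs=yt$ such that $FW$ maps onto
$FX\times_{FZ}FY$. By hypothesis, this fiber product maps onto $FX$.
\end{proof}

\begin{lemma} \label{lem:faithful}
If $F$ is prexact and $\cC$ satisfies \textup{(Ex)}, then $F$ is faithful.
\end{lemma}

\begin{proof}
Suppose $Ff=0$. Prexactness gives $u\colon U\to\one$ such that $f^\sharp u=0$ and
$Fu$ is an epimorphism. Then $u\neq0$, so $f^\sharp=0$ by the uniqueness in (Ex).
\end{proof}

The next lemma is needed only for the universal property.

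\begin{lemma} \label{lem:transfer}
Let $F$ be prexact, let $H\colon\cC\to\cT$ be a faithful monoidal functor to a
tensor category, and let $X\xrightarrow{g}Y\xrightarrow{f}Z$ be morphisms of $\cC$.
If $\ker Ff\subset\im Fg$, then $\ker Hf\subset\im Hg$. In particular, if $Fg$ is an
epimorphism, then so is $Hg$.
\end{lemma}

\begin{proof}
For any such pair of morphisms in a pseudo-tensor category, set
\[
d:=(g\ot Y^*,\;Y\ot f^*)\colon\ (X\ot Y^*)\oplus(Y\ot Z^*)\to Y\ot Y^* .
\]
In a tensor category, let $c$ be the cokernel of $g$ and $k$ the kernel of $f$. Then
$k^*$ is a cokernel of $f^*$, so $c\ot k^*$ is a cokernel of $d$. Since
$(c\ot k^*)\coev_Y=(ck)^\sharp$, we obtain
\begin{equation} \label{eq:exact}
\ker f\subset\im g\quad\Longleftrightarrow\quad\im\coev_Y\subset\im d .
\end{equation}

Return to $f$ and $g$ in $\cC$. By \eqref{eq:exact} in $\cD$ and
Lemma~\ref{lem:lift}, we have $\coev_Y u=dt$ in $\cC$ for some $t$ and some non-zero
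$u\colon U\to\one$. Then $Hu$ is non-zero, hence an epimorphism. So
$\im H\coev_Y\subset\im Hd$, and \eqref{eq:exact} in $\cT$ gives the first
assertion. The second is the case $f=0$.
\end{proof}

\begin{corollary}[{\cite[Theorem~2.4.1]{CEOP}}] \label{cor:exact}
A faithful monoidal functor between tensor categories is exact.
\end{corollary}

\begin{proof}
Take $F$ to be the identity functor in Lemma~\ref{lem:transfer}.
\end{proof}

\section{A construction of the abelian envelope}

In this section, $\cC$ is a pseudo-tensor category satisfying (Ex), and
$F\colon\cC\to\cD$ is a prexact monoidal functor to a tensor category. By
Lemma~\ref{lem:faithful}, we may drop $F$ from the notation. Thus, given
$X,Y\in\cC$, a morphism $X\to Y$ of $\cD$ \emph{lies in $\cC$} if it belongs to the
subspace $\cC(X,Y)\subset\cD(X,Y)$. Kernels, images, epimorphisms and monomorphisms
are understood in $\cD$ unless we say otherwise.

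\subsection{The category of images}

\begin{lemma} \label{lem:three}
Let $X,X',Y,Y'\in\cC$ and $M\in\cD$, and consider morphisms
\[
p\colon X\twoheadrightarrow M,\qquad i\colon M\hookrightarrow Y,\qquad
x\colon X'\to M,\qquad y\colon M\to Y'
\]
of $\cD$, where $p$ is an epimorphism and $i$ is a monomorphism. If $ip$, $ix$ and
$yp$ lie in $\cC$, then so does $yx$.
\end{lemma}

\begin{proof}
Replace $x$ by $x^\sharp$, and tensor $p$, $i$, $y$ on the right with $(X')^*$. This
replaces $ix$ and $yx$ by $(ix)^\sharp$ and $(yx)^\sharp$, so we may assume
$X'=\one$.

As $\im(ix)\subset\im(ip)$, Lemma~\ref{lem:lift} gives morphisms $u\colon U\to\one$
and $t$ of $\cC$ such that $ixu=ipt$ and $u$ is an epimorphism. Then $xu=pt$, so
$f:=yxu=(yp)t$ lies in $\cC$. Both $f\ot u$ and $u\ot f$ equal $yx(u\ot u)$. By
(Ex), $f=vu$ with $v$ in $\cC$, and cancelling $u$ gives $yx=v$.
\end{proof}

\begin{definition}
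An object of the \emph{category of images} $\cA$ consists of objects $X,Y\in\cC$ and
a diagram
\[
X \overset{p}{\twoheadrightarrow} M \overset{i}{\hookrightarrow} Y
\]
in $\cD$, with $p$ an epimorphism and $i$ a monomorphism, such that $ip$ lies in
$\cC$. We denote this object by $M$, and write $X',p',i',Y'$ for the data of $M'$,
and so on. The morphisms are
\[
\cA(M,M'):=\{a\in\cD(M,M') : i'ap \text{ lies in }\cC\}.
\]
\end{definition}

\begin{proposition} \label{prop:tensor}
With the operations of $\cD$, the category $\cA$ is a tensor category, and the
forgetful functor $\cA\to\cD$ is exact. It contains $\cC$ as a full monoidal
subcategory, and each of its objects is a quotient of an object of $\cC$.
\end{proposition}

\begin{proof}
\emph{Composition.} Identities belong to $\cA$. For $a\in\cA(M,M')$ and
$b\in\cA(M',M'')$, apply Lemma~\ref{lem:three} to $p'$ and $i'$ with $x=ap$ and
$y=i''b$. It shows that $ba\in\cA(M,M'')$. So $\cA$ is an essentially small
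$\kk$-linear category.

\emph{Sums, tensor products and duals.} We equip $M\oplus M'$ with
$(p\oplus p',i\oplus i')$, and $M\ot M'$ with $(p\ot p',i\ot i')$. Since $\cC$ is
closed under $\oplus$ and $\ot$, this makes $\cA$ additive and monoidal. The
diagrams $X=X=X$ form a full monoidal subcategory, which we identify with $\cC$. In
particular, $\End_\cA(\one)=\kk$. We equip $M^*$ with the epimorphism $i^*$ and the
monomorphism $p^*$, whose composite is $(ip)^*$. The morphisms
\[
\ev_M(i^*\ot p)=\ev_Y(Y^*\ot ip)\qquad\text{and}\qquad
(i\ot p^*)\coev_M=(ip)^\sharp
\]
lie in $\cC$, so $\ev_M$ and $\coev_M$ belong to $\cA$. Right duals are symmetric,
so $\cA$ is rigid.

\emph{Kernels and cokernels.} Let $a\in\cA(M,M')$ have kernel $k\colon K\to M$ in
$\cD$. By prexactness, some $g\colon W\to X$ in $\cC$ has image
$\ker(i'ap)=p^{-1}(K)$. So $pg=kq$ for an epimorphism $q\colon W\to K$. As
$ikq=(ip)g$ lies in $\cC$, the pair $(q,ik)$ makes $K$ an object of $\cA$. By
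definition, a morphism $b\in\cD(M'',K)$ belongs to $\cA$ if and only if $kb$ does.
Hence $k$ is a kernel of $a$ in $\cA$. By duality, $\cA$ also has cokernels, and
they too are computed in $\cD$.

\emph{Isomorphisms.} Let $a\in\cA(M,M')$ be invertible in $\cD$. Apply
Lemma~\ref{lem:three} to the epimorphism $ap$ and the monomorphism $i'$, with $x=p'$
and $y=ia^{-1}$. The three given composites are $i'ap$, $i'p'$ and $ip$. So
$ia^{-1}p'$ lies in $\cC$, that is, $a^{-1}\in\cA(M',M)$.

For any morphism of $\cA$, the comparison from coimage to image is invertible in
$\cD$, and therefore in $\cA$. Thus $\cA$ is abelian and $\cA\to\cD$ is exact.
Finally, $X\xrightarrow{p}M\xrightarrow{i}Y$ is a diagram in $\cA$, and it is an
image factorization there as well.
\end{proof}

\subsection{The universal property} \label{sec:universal}

\begin{theorem} \label{thm:envelope}
The embedding $\cC\subset\cA$ is an abelian envelope with the quotient property.
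\end{theorem}

\begin{proof}
Let $\cT$ be a tensor category. By Proposition~\ref{prop:tensor}, it remains to show
that restriction $\Ten^{\mathrm{exact}}(\cA,\cT)\to\Ten^{\mathrm{faith}}(\cC,\cT)$
is an equivalence.

\emph{Extending functors.} Let $H\colon\cC\to\cT$ be faithful and monoidal. For
$M\in\cA$, choose an image factorization
\[
HX \overset{\bar p}{\twoheadrightarrow} \ol HM
\overset{\bar\imath}{\hookrightarrow} HY
\]
of $H(ip)$ in $\cT$, taking the trivial one if $M\in\cC$.

Let $a\in\cA(M,M')$, and set $\phi:=i'ap$. Choose $g$ in $\cC$ with
$\im g=\ker(ip)$. Then $\phi g=0$, and $\ker\bar p\subset\im Hg$ by
Lemma~\ref{lem:transfer}. So $H\phi$ factors through $\bar p$. Next,
Lemma~\ref{lem:lift} gives $s,t$ in $\cC$ with $\phi s=i'p't$ and $s$ an
epimorphism. By Lemma~\ref{lem:transfer}, $Hs$ is an epimorphism, so $H\phi$ also
factors through $\bar\imath'$. Hence there is a unique morphism
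$\ol Ha\colon\ol HM\to\ol HM'$ with
\begin{equation} \label{eq:Hbar}
\bar\imath'\circ\ol Ha\circ\bar p=H(i'ap).
\end{equation}
Cancelling $i'$ and $\bar\imath'$, we find $aps=p't$ and
$\ol Ha\circ\bar p\circ Hs=\bar p'\circ Ht$. For $b\in\cA(M',M'')$, it follows that
\[
\bar\imath''\circ\ol Hb\circ\ol Ha\circ\bar p\circ Hs
=H(i''bp')\circ Ht=H(i''bap)\circ Hs ,
\]
so $\ol Hb\circ\ol Ha=\ol H(ba)$. By \eqref{eq:Hbar}, $\ol H$ is now a faithful
linear functor that extends $H$, with $\ol Hp=\bar p$ and $\ol Hi=\bar\imath$.

The objects $\ol HM\ot\ol HM'$ and $\ol H(M\ot M')$ are the images of
$H(ip)\ot H(i'p')$ and $H(ip\ot i'p')$. So the monoidal structure $J$ of $H$ induces
an isomorphism $\ol J_{M,M'}$ between them, which commutes with the two epimorphisms
and with the two monomorphisms. Its naturality can be checked after composing with
the epimorphism onto the source and the monomorphism out of the target. By
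\eqref{eq:Hbar}, it then becomes the naturality of $J$. The associativity and unit
axioms can be checked after precomposing with $\bar p\ot\bar p'\ot\bar p''$ and
$\bar p$, where they become those of $J$. So $\ol H$ extends $H$ as a monoidal
functor. It is exact by Corollary~\ref{cor:exact}.

\emph{Extending transformations.} Let $E,E'\colon\cA\to\cT$ be exact and monoidal,
and let $\alpha\colon E|_\cC\to E'|_\cC$ be a monoidal natural transformation. As
$EM$ and $E'M$ are the images of $E(ip)$ and $E'(ip)$, there is a unique
$\alpha_M\colon EM\to E'M$ with
\[
\alpha_M\circ Ep=E'p\circ\alpha_X\qquad\text{and}\qquad
E'i\circ\alpha_M=\alpha_Y\circ Ei ,
\]
and any natural extension of $\alpha$ must have these components. Naturality with
respect to $a\colon M\to M'$ becomes, after composing with $Ep$ and $E'i'$,
naturality with respect to $i'ap$. Compatibility with tensor products is checked
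after precomposing with $Ep\ot Ep'$. So $\alpha$ extends uniquely.
\end{proof}

\begin{remark}
The hypotheses of this section are also necessary. The embedding into an abelian
envelope with the quotient property is clearly prexact, and its existence implies
(Ex) by \cite[Corollary~2.3.3]{CEOP}.
\end{remark}

\section{Abelian envelopes from monoidal adjunctions}

\begin{theorem} \label{thm:main}
Let $F\colon\cC\to\cD$ be a monoidal functor from a $\oplus$-pseudo-diagrammatic
pseudo-tensor category to a tensor category.
\begin{enumerate}
\item[(a)] If $F$ or $\Ind(F)$ has a left or a right adjoint, then the category of
images $\cA$ is an abelian envelope of $\cC$ with the quotient property.
\item[(b)] If $F$ has a left or a right adjoint and $\cD$ has enough projectives,
then $\cA$ has enough projectives. They are, up to isomorphism, the objects of the
full subcategory $\cS\subset\cC$ of global splitting objects, and
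$M\mapsto\cA(-,M)|_\cS$ is an equivalence $\cA\simeq\rmod\cS$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The category $\cC$ satisfies (Ex) by Proposition~\ref{prop:ex}, and $F$ is
prexact by Lemma~\ref{lem:adjoint}. So Theorem~\ref{thm:envelope} applies.

(b) By Lemma~\ref{lem:adjoint}, $F$ has a left adjoint $L$. Choose a projective
$P\in\cD$ with $\cD(P,\one)\neq0$, and set $Q:=LP$. Let $e\colon M\to Q$ be an
epimorphism in $\cA$. Then $ep\colon X\to Q$ lies in $\cC$ and is an epimorphism in
$\cD$. Since $\cC(Q,-)\cong\cD(P,F(-))$, the induced map $\cC(Q,X)\to\cC(Q,Q)$ is
surjective. So $e$ has a section, which shows that $Q$ is projective in $\cA$.

As $\cC(Q,\one)\cong\cD(P,\one)$, there is a non-zero $u\colon Q\to\one$. For each
$M\in\cA$, the morphism $u\ot M\colon Q\ot M\to M$ is then an epimorphism from a
projective object. So $\cA$ has enough projectives.

If $S\in\cS$, then the epimorphism $u\ot S$ is split, so $S$ is projective.
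Conversely, a projective $S\in\cA$ is a summand of an object of $\cC$, so we may
assume $S\in\cC$. For any morphism $f$, the images and cokernels of $S\ot f$ and
$f\ot S$ are projective, so both morphisms are split. Thus $S\in\cS$. The last
assertion is the standard description of an abelian category with enough projectives
as the finitely presented functors on its projectives.
\end{proof}

\begin{remark}
It is also recorded in \cite[Theorem~5.11]{FLP} that the adjoint sends a projective
$P\in\cD$ to an object splitting all morphisms of $\cC$. That object is non-zero if
$\cD(P,\one)\neq0$ (for a left adjoint) or $\cD(\one,P)\neq0$ (for a right adjoint).
We did not need this, but it is quickly recovered. For a left adjoint, it is
contained in the proof above. For a right adjoint $R$ of $F$ or $\Ind(F)$, both
$RP\ot X$ and $R(P\ot FX)$ represent the functor
$Z\mapsto\cD(FZ\ot{}^*FX,P)$ on $\cC$, naturally in $X\in\cC$. So
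$RP\ot f\cong R(P\ot Ff)$ is split for each $f$ in $\cC$, and symmetrically so is
$f\ot RP$. Moreover, $\Hom(\one,RP)\cong\cD(\one,P)$.
\end{remark}

\end{document}
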